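\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{com}{Comment}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}

\title{Dimension of Feigenbaum-like attractors\\ at large criticality: the limit and the rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every stationary combinatorics, the Hausdorff dimension of the attractor of a unimodal map converges as the critical order $\ell$ tends to infinity. It approaches its limit $h$ from below, at the exact rate $\ell^{1-3h/2}$. The infimum of $h$ over all combinatorics is $2/3$.
\end{abstract}

\section{Introduction}

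Consider an infinitely renormalizable smooth unimodal map $f$ with stationary combinatorics $\aleph$ and a critical point of even order $\ell$. Its critical orbit accumulates on a Cantor attractor $C(f)$. By the convergence of renormalizations \cite{dmvs,mcm}, the Hausdorff dimension $HD(C(f))$ is a function $D(\aleph,\ell)$ of $\aleph$ and $\ell$ alone. For period doubling and small $\ell$ there are accurate estimates of this number \cite{bot,pol}. We are concerned with large $\ell$.

Levin and \'Swi\c atek \cite{ls} proved that the renormalization fixed points of type $\aleph$ converge, as $\ell\to\infty$, to a map $H_\aleph$ with a flat critical point. Put $h(\aleph)=HD(C(H_\aleph))$. Levin and Przytycki \cite{lp} showed that
\begin{equation}\label{lp}
\frac23<h(\aleph)<1,\qquad \liminf_{\ell\to\infty}D(\aleph,\ell)\ge h(\aleph).
\end{equation}
They also proved that $D(\aleph,\ell)\to h(\aleph)$ provided the \emph{non-symmetries} of the fixed points (see Section~\ref{red}) stay bounded. They verified this hypothesis for orientation reversing $\aleph$ and left the general case open \cite[Comment 2]{lp}.

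We show that the hypothesis always holds, and we find the next term of the asymptotics.

\begin{theo}\label{main}
For every $\aleph$ there is a constant $K>0$ such that, with $h=h(\aleph)$,
\[
D(\aleph,\ell)=h-(K+o(1))\,\ell^{\,1-3h/2}\qquad\text{as }\ell\to\infty .
\]
In particular, $D(\aleph,\ell)\to h(\aleph)$, and $D(\aleph,\ell)<h(\aleph)<1$ for all large $\ell$.
\end{theo}

Let $\aleph_p$ be the type of the superattracting cycle of $x^2+c$ of period $p$ in which the critical value is the only negative point.

\begin{theo}\label{sharp}
There is an absolute constant $C$ such that
\[
0<h(\aleph_p)-\frac23\le C(p\log p)^{-2/3}.
\]
Hence the constant $2/3$ in (\ref{lp}) is optimal: $\inf_\aleph\lim_{\ell\to\infty}D(\aleph,\ell)=2/3$.
\end{theo}

\begin{com}\rm
(1) The exponent $3h/2-1$ lies in $(0,1/2)$, and by Theorem~\ref{sharp} it can be arbitrarily small. The method of \cite{lp} gives no rate, even for period doubling. The same exponent occurs for the dimension of quadratic Julia sets near real parabolic parameters with two petals \cite{jz}. There the family of maps is explicit. Here the main difficulty is to control how the fixed points depend on $\ell$.

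(2) The proof of Theorem~\ref{main} applies to fixed points of all real orders $\ell\to\infty$. Evenness is needed only to pass from fixed points to arbitrary smooth maps.

(3) We do not know whether $\sup_\aleph h(\aleph)<1$.
\end{com}

In Section~\ref{red} both theorems are reduced to Theorem~\ref{cover} on fixed points. Section~\ref{back} lists the tools, and Section~\ref{proof} contains the proof. We use the presentation system of \cite{ls,lp}. The bound on the distance between fixed points adapts to a flat critical point the infinitesimal pull-back argument of \cite{alm} and Smania's use of it on towers \cite{sm}.

Throughout, $p=|\aleph|$ is the period. The letters $C,c$ denote positive constants independent of $\ell$.

\section{Reduction to renormalization fixed points}\label{red}

\subsection{Maps of finite order}

For an open interval $J$ let $\CC_J=(\CC\setminus\RR)\cup J$, and let $B(J)$ be the disk with diameter $J$. A \emph{fixed point} of type $\aleph$ and real order $\ell>1$ is an infinitely renormalizable unimodal map $H_\ell=|E_\ell|^\ell:[0,1]\to[0,1]$ of that type such that
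\begin{equation}\label{fe}
\tau_\ell H_\ell^p(x/\tau_\ell)=H_\ell(x),\qquad 0\le x\le1,
\end{equation}
for some $\tau_\ell>1$. Here $E_\ell$ is a decreasing diffeomorphism with $E_\ell(0)=1$, and it belongs to the Epstein class: $E_\ell^{-1}$ extends univalently to the slit plane and interchanges the two half-planes. For even $\ell$ the fixed point is unique, and $D(\aleph,\ell)=HD(C(H_\ell))$; see \cite[Section 2]{lp}.

Let $x_\ell$ be the zero of $E_\ell$. The non-symmetry of $H_\ell$ is $N(H_\ell)=|E_\ell''(x_\ell)/E_\ell'(x_\ell)|$. Put
\[
L_\ell=\log\tau_\ell,\quad \eps=L_\ell/\ell,\quad
G_\ell(x)=H_\ell^{p-1}(x/\tau_\ell),\quad
Q_\ell^\pm(s)=E_\ell^{-1}(\mp e^{-\eps s}).
\]
Then $|E_\ell\circ G_\ell|=e^{-\eps}|E_\ell|$, and
\begin{equation}\label{abel}
H_\ell(Q_\ell^\pm(s))=\tau_\ell^{-s},\qquad G_\ell(Q_\ell(s))=Q_\ell(s+1).
\end{equation}
In the last equation the two superscripts agree if $G_\ell$ increases, and are opposite otherwise. We omit superscripts when they play no role.

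\subsection{The map of infinite order}

Fix any family of fixed points of type $\aleph$ with real orders $\ell\to\infty$. Objects without the index $\ell$ refer to the limit $\ell=\infty$, for which $\eps=0$.

\begin{theo}[{\cite[Theorems 1, 2 and Section 2]{ls}}]\label{limit}
We have $\tau_\ell\to\tau=e^L>1$ and $x_\ell\to x_0\in(0,1)$. The maps $H_\ell$ converge uniformly to a smooth unimodal map $H=H_\aleph$, which depends only on $\aleph$, has type $\aleph$, and satisfies (\ref{fe}). Moreover:
\begin{enumerate}
\item For some $s_0>0$, the maps $Q_\ell^\pm$ converge locally uniformly in $\Omega=\CC\setminus(-\infty,-s_0]$ to univalent maps $Q^\pm$ with disjoint images. The sets $Q^\pm(\{\Re s>-s_0\})$ are relatively compact in $B(0,R)$, where $R=\tau^{s_0}$.
\item $G_\ell\to G$ in a complex neighborhood of $[0,1]$, and
\[
G^2(x_0+z)=x_0+z-2az^3+bz^4+\dots,\qquad a>0.
\]
\end{enumerate}
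\end{theo}

In \cite{ls} the convergence in 1 is stated on the half-plane. It extends to $\Omega$ by the theorems of Montel, Vitali and Hurwitz, since $E_\ell$ is in the Epstein class. The map $Q^-$ preserves the upper and lower half-planes, and $Q^+$ interchanges them. After decreasing $s_0$ slightly, we may assume that the convergence also holds near $-s_0$.

Take $s_1\in(0,s_0)$ so that $V=B(0,\tau^{s_1})$ still contains the closures of the two sets in 1. Put
\[
\Pi=\{\Re s>-s_1\},\qquad U=Q^+(\Pi)\cup Q^-(\Pi).
\]
Then $[0,1]\setminus\{x_0\}\subset U$ and $\overline U\subset V$. The formula $H(Q^\pm(s))=\tau^{-s}$ extends $H$ to a covering $U\to V\setminus\{0\}$.

\subsection{The statement for fixed points}

Write $h_\ell=HD(C(H_\ell))$ and $h=HD(C(H))$. Theorems~\ref{main} and~\ref{sharp} follow from (\ref{lp}) and parts (c), (d) below.

\begin{theo}\label{cover}
For every type $\aleph$, as $\ell\to\infty$:

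(a) $N(H_\ell)\to|b|/a$;

(b) $\tau_\ell-\tau$, $x_\ell-x_0$ and, locally uniformly in $\Omega$, $Q_\ell^\pm-Q^\pm$ are $O(1/\ell)$;

(c) $h_\ell=h-(K+o(1))\ell^{1-3h/2}$, where $K=K(\aleph)>0$.

Furthermore,

(d) $h(\aleph_p)\le 2/3+C(p\log p)^{-2/3}$ with an absolute constant $C$.
\end{theo}

For period doubling, the behavior of the fixed points at large $\ell$ was studied earlier, with computer assistance, by Eckmann and Wittwer \cite{ew}.

\section{Background}\label{back}

\subsection{Conformal iterated function systems}

Let $\{\psi_i\}$ be a countably infinite family of maps of a compact interval $\Lambda$ into itself, with disjoint images. Assume that they are uniform contractions in some smooth metric, in which we measure the derivatives $D\psi_i$. Assume also that they extend to univalent self-maps of a fixed complex neighborhood of $\Lambda$. Let $d$ be the dimension of the limit set, and put
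\[
\cL_tf=\sum_i|D\psi_i|^t\,f\circ\psi_i .
\]

\begin{theo}[\cite{mu}]\label{mu}
The number $d$ is the supremum of the dimensions of finite subsystems. If $\sum\|D\psi_i\|^t\le1$, then $d\le t$. If this series diverges at its exponent of convergence, then there is exactly one pair $(t,\nu)$, with $\nu$ a probability measure, such that $\cL_t^*\nu=\nu$; for this pair $t=d$.
\end{theo}

In the last case there is also a Lipschitz function $f>0$ on $\Lambda$ with $\cL_df=f$. Indeed, the functions $\cL_d^n1$ have $\nu$-integral $1$, and by Koebe's theorem their logarithms are uniformly Lipschitz. Take a limit of their averages.

\subsection{Quasiconformal vector fields and line fields}

A continuous vector field $\alpha$ on $\CC$ is \emph{quasiconformal} (qc) if its distributional derivative $\dbar\alpha$ is in $L^\infty$. We use the following standard facts; see \cite[Appendix A]{mcm} and \cite{alm}.
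\begin{itemize}
\item The push-forward $f_*\alpha=(f'\alpha)\circ f^{-1}$ by a conformal map preserves $\|\dbar\alpha\|_\infty$. Isolated points are removable for continuous fields.
\item The fields with $\|\dbar\alpha\|_\infty\le M$, $\alpha(0)=\alpha(1)=0$ and $\alpha(z)=o(|z|^2)$ at infinity form a compact set for locally uniform convergence. They are $O(|z|\log(1/|z|))$ at $0$.
\end{itemize}

\begin{theo}\label{line}
Suppose that $\mu\in L^\infty(\CC)$ satisfies $\mu(\tau z)=\mu(z)$ a.e.\ in $\CC$ and $\mu=(\mu\circ H)\,\overline{H'}/H'$ a.e.\ in $U$. Then $\mu=0$ a.e.
\end{theo}

This is a case of the absence of invariant line fields on the tower of $H$, which is due to \cite{ls} and follows the scheme of \cite{mcm}. The Appendix contains a proof of the form stated here.

\section{Proof of Theorem~\ref{cover}}\label{proof}

\subsection{The presentation system}\label{pres}

Put $c_j=H^{j-1}(0)$ for $j\ge1$, and $\varphi_m(x)=H^{m-1}(x/\tau)$ for $1\le m\le p$. The intervals $I_m=\varphi_m([0,1])$ are pairwise disjoint, $I_1=[0,1/\tau]$, and $I:=I_p$ contains $x_0$ in its interior. By (\ref{fe}), $G(c_j)=c_{pj}$. Let
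\[
T=(Q^-(-s_0),Q^+(-s_0)),\qquad J=\{x\in T:\ H(x)<R/\tau\}.
\]
The two real branches of $H^{-1}$ are $g_\pm(y)=Q^\pm(-L^{-1}\log y)$. They are univalent on $\CC_{(0,R)}$.

\begin{lem}\label{ext}
(a) Each $\varphi_m$ is a diffeomorphism of $T$ into $T$. We have $G(T)=J$, and $\overline{\varphi_m(T)}\subset(0,R)$ for $m\ge2$.

(b) The maps $H^{-(p-m)}:=\varphi_m\circ G^{-1}$ and $\Gamma:=G^{-1}=\tau H^{-(p-1)}$ extend univalently to $\CC_J$, and $Q(s)=\Gamma(Q(s+1))$ in $\Omega$.

(c) $H(z)=\tau H^p(z/\tau)$ for $z\in U$, and $H^j(z/\tau)\in U$ for $0\le j<p$.
\end{lem}

\begin{proof}
(a) Continue the identity $H\circ\varphi_p=H/\tau$ outwards from $[0,1]$, and suppose that a point $x\in\overline T$ has been reached. Since $H(\varphi_p(x))<R$, we have $\varphi_p(x)\in T$. As $T\subset(-R,R)$, we get in turn $\varphi_{p-1}(x),\dots,\varphi_1(x)\in T$. None of these points is $x_0$, because $H'(x)\ne0$. So the identity continues analytically through $x$, and $\varphi_m(x)>0$ for $m\ge2$.

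(b) By (a), $H^{-(p-m)}$ is a composition of maps $g_\pm$ that is defined on $\CC_J$. The identity is (\ref{abel}), continued analytically.

(c) Let $z=Q(s)$ with $s\in\Pi$. The Schwarz lemma for slit planes gives $Q(s+1)\in B(J)$, and then $H^{-(p-m)}(Q(s+1))\in B(\varphi_m(T))\subset V$. Now use (b) and the fact that $g_\pm$ send points of $V$ to $U$.
\end{proof}

The presentation system \cite{ls,lp} consists of the maps
\[
\psi_{k,m}=G^k\circ H^{-(p-m)}=Q(k+\sigma_m),\qquad
\sigma_m=-L^{-1}\log H^{-(p-m-1)},
\]
where $k\ge1$ and $1\le m<p$. They satisfy
\begin{equation}\label{orbit}
\psi_{k,m}(c_{p(i+1)})=c_{p^k(m+pi)},\qquad i\ge0 .
\end{equation}
The intervals $I_{k,m}=\psi_{k,m}(I)\subset I$ are disjoint and accumulate only at $x_0$. The limit set differs from $C(H)\cap I$ by a countable set \cite[Lemma 4.1]{lp}, so its dimension is $h$. For large finite $\ell$ the same formulas define $\Gamma_\ell$, $\sigma^\ell_m$ and $\psi^\ell_{k,m}$ on the same domain $\CC_J$, and the limit set has dimension $h_\ell$.

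By Lemma~\ref{ext}(a), all the maps $\psi^\ell_{k,m}$, for large $\ell\le\infty$, send $\CC_J$ into $\CC_{J'}$ for a fixed interval $J'\Subset J$. So they contract the hyperbolic metric of $\CC_J$, uniformly on each set that is bounded in this metric.

Let $W$ be a small hyperbolic neighborhood of $I$ in $\CC_J$, and put $W_{k,m}=\psi_{k,m}(W)$. Then $\bigcup W_{k,m}\Subset W$. The intervals $\sigma_m(I)=-L^{-1}\log I_{m+1}$ are disjoint and lie in $[0,1)$. We may therefore assume that $\sigma_m(\overline W)\subset\Pi$ and that the sets $k+\sigma_m(\overline W)$, $k\in\mathbb Z$, $1\le m<p$, are pairwise disjoint. In particular the $W_{k,m}$ have disjoint closures.

\subsection{The non-symmetry}

Put $F_\ell(z)=G_\ell^2(x_\ell+z)-x_\ell$ and $v_\ell(z)=F_\ell(z)-z$. For small real $z\ne0$ put
\[
\Phi_\ell(z)=-L_\ell^{-1}\log H_\ell(x_\ell+z),\qquad X_\ell=1/\Phi_\ell'.
\]
Then $F_\ell'(0)=e^{-2\eps}$, small real orbits of $F_\ell$ tend monotonically to $0$, and $X_\ell\circ F_\ell=F_\ell'X_\ell$. We express $X_\ell$ through $F_\ell$ by a variant of Szekeres' formula \cite{sz}.

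The function
\[
\log\frac{F_\ell(x)-F_\ell(y)}{(x-y)\sqrt{F_\ell'(x)F_\ell'(y)}}
\]
is holomorphic near $(0,0)$, symmetric, and zero on the diagonal. So it is divisible by $(x-y)^2$, and its value at $(z,F_\ell(z))$ has the form
\[
\rho_\ell(z)=v_\ell(z)^2r_\ell(z).
\]
By Cauchy's estimates, the $r_\ell$ are uniformly bounded on a fixed disk, and $|r_\ell-r|\le C\sup|F_\ell-F|$ there, the supremum being taken over a larger fixed disk.

The ratio of $X_\ell$ to $v_\ell/\sqrt{F_\ell'}$ at $z$ is $e^{\rho_\ell(z)}$ times the same ratio at $F_\ell(z)$. Also $X_\ell(z)\sim-\eps z$ as $z\to0$. Hence
\begin{equation}\label{sz}
X_\ell=\frac{\eps}{2\sinh\eps}\,\frac{v_\ell}{\sqrt{F_\ell'}}\,e^{\Theta_\ell},
\qquad \Theta_\ell=\sum_{k\ge0}\rho_\ell\circ F_\ell^k .
\end{equation}
For real $z$ we have $\sum_k|v_\ell(F_\ell^kz)|=|z|$, so $|\Theta_\ell(z)|\le Cz^2$. This bound also controls the tails of the series. Therefore (\ref{sz}) passes to the limit $\ell=\infty$, with first factor $1/2$.

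\begin{proof}[Proof of Theorem~\ref{cover}(a)]
The function $v_\ell$ has three zeros near $0$. The only real one is $0$, and it is simple. Thus
\[
v_\ell(z)=-z\,q(z)\,u_\ell(z),\qquad q(z)=(z-\beta)^2+\omega^2,
\]
where $\beta=\beta_\ell\to0$, $0<\omega=\omega_\ell\to0$, and $u_\ell\to 2a-bz+\dots$ on a fixed disk. By (\ref{sz}), on a fixed interval $[-r_0,r_0]$ and uniformly in $\ell$,
\begin{equation}\label{phi}
\Phi_\ell'(z)=-A_\ell\,\frac{1+y_\ell z+O(z^2)}{z\,q(z)},
\qquad A_\ell\to\frac1a,\quad y_\ell\to\frac b{2a}.
\end{equation}
Since $\Phi_\ell(z)=-\eps^{-1}\log|E_\ell(x_\ell+z)|$, we have $\Phi_\ell(z)-\Phi_\ell(-z)\to0$ as $z\to0$. So the principal value of $\int_{-r_0}^{r_0}\Phi_\ell'$ equals $\Phi_\ell(r_0)-\Phi_\ell(-r_0)$. This is bounded in $\ell$, because $H_\ell\to H$. On the other hand,
\[
{\rm p.v.}\!\int_\RR\frac{dz}{zq}=\frac{\pi\beta}{\omega(\beta^2+\omega^2)},\qquad
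\int_\RR\frac{dz}q=\frac\pi\omega,\qquad
\int_{-r_0}^{r_0}\frac{|z|\,dz}q\le\frac{\pi|\beta|}\omega+C\log\frac1\omega,
\]
and the region $|z|>r_0$ contributes $O(1)$ to the first two integrals. Integrating (\ref{phi}) and multiplying by $\omega$, we find
\[
\frac{\beta}{\beta^2+\omega^2}+y_\ell=O\Big(|\beta|+\omega\log\frac1\omega\Big)\to0 .
\]
Finally, compare (\ref{phi}) with $\Phi_\ell'=-\eps^{-1}E_\ell'/E_\ell$ at $z=0$:
\[
\frac{E_\ell''(x_\ell)}{2E_\ell'(x_\ell)}=y_\ell+\frac{2\beta}{\beta^2+\omega^2}\to-\frac b{2a}.\qedhere
\]
\end{proof}

Differentiating $E_\ell\circ G_\ell^2=e^{-2\eps}E_\ell$ twice gives $|F_\ell''(0)|=e^{-2\eps}(1-e^{-2\eps})N(H_\ell)$, as in \cite[Lemma 4.3]{lp}. Hence
\begin{equation}\label{dom}
v_\ell'(0)=O(1/\ell),\qquad v_\ell''(0)=O(1/\ell).
\end{equation}

\subsection{Estimates near the parabolic point}

For small $r_1>0$ consider the double sectors
\[
S=\{\pm z:\ |\arg z|\le\pi/8,\ |z|\le r_1\},\qquad
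S'=\{\pm z:\ |\arg z|\le\pi/16,\ |z|\le r_1\}.
\]
Put $Z_\ell^\pm=Q_\ell^\pm-x_\ell$, and fix a large real number $s_*$. For real $s\ge s_*$ we have $Z_\ell'=X_\ell(Z_\ell)$.

\begin{lem}\label{par}
Let $\ell\le\infty$ be large.

(a) The $F_\ell$-orbit $(z_k)$ of a point $z\in S'$ stays in $S$, and
\[
|z_k|\le C(|z|^{-2}+k)^{-1/2},\qquad \sum_k|v_\ell(z_k)|\le C|z|.
\]
Thus (\ref{sz}) extends $\Theta_\ell$ and $X_\ell$ to $S'$, holomorphically in its interior, and $|\Theta_\ell(z)|\le C|z|^2$.

(b) For $s\ge s_*$ we have $|Z_\ell(s)|\le Cs^{-1/2}$ and $|Z_\ell'(s)|\le Cs^{-3/2}$. For the limit map, $|Z'(s)|\sim a^{-1/2}(2s)^{-3/2}$ as $s\to+\infty$.

(c) If $\ell\to\infty$ and $\eps s\to u\in(0,\infty)$, then
\[
\eps^{-3/2}|Z_\ell'(s)|\to a^{-1/2}e^{-u}(1-e^{-2u})^{-3/2}.
\]
\end{lem}

\begin{proof}
By (\ref{dom}), $v_\ell(z)=-2z(\eps+az^2)(1+o(1))$ in $S$ as $z\to0$ and $\ell\to\infty$. So in $S$
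\[
|F_\ell(z)|\le|z|\big(1-c(\eps+|z|^2)\big),\qquad
|v_\ell(z)|+\eps|z|\le C\big(|z|-|F_\ell(z)|\big).
\]
The function $\log(F_\ell(z)/z)$ is real on $\RR$, and its derivative is $O(\eps)-4az(1+o(1))$. Integrating it vertically, we see that one iterate increases the angle with the real axis by at most $C\eps|z|$. Along an orbit these increments add up to at most $Cr_1<\pi/16$. This proves (a).

By (\ref{sz}), $X_\ell(z)=-z(\eps+az^2)(1+o(1))$. So $Y=Z_\ell^{-2}$ satisfies
\[
Y'=2(\eps Y+a)(1+o(1)),\qquad |Z_\ell'|=Y^{-3/2}(\eps Y+a)(1+o(1)),
\]
as $s,\ell\to\infty$. Repeated integration gives $Y\ge cs$ and $Y\ge c\eps^2s^3$. For $\eps=0$ we get $Y\sim2as$. This proves (b). In (c), integrating the derivative of $\log(1+\eps Y/a)$ from $s_*$ to $s$ gives $\eps Y\to a(e^{2u}-1)$, and the formula follows.
\end{proof}

Since $Z$ is univalent in $\Omega$, Koebe's theorem extends (b) to complex $s$. As $s\to\infty$ in any sector $|\arg s|\le{\rm const}<\pi$,
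\begin{equation}\label{koebe}
Z=O(|s|^{-1/2}),\qquad |Z'|\asymp|s|^{-3/2},\qquad Z''/Z'=O(1/|s|).
\end{equation}

We measure the distance from $H_\ell$ to $H$ by
\begin{equation}\label{delta}
\delta=\delta_\ell=\frac1\ell+|\tau_\ell-\tau|+|x_\ell-x_0|+\sup_W|\Gamma_\ell-\Gamma|
+\sum_\pm|Q_\ell^\pm(s_*)-Q^\pm(s_*)| .
\end{equation}
By Theorem~\ref{limit}, $\delta_\ell\to0$.

\begin{lem}\label{comp}
(a) In $S'$ we have $|\Theta_\ell-\Theta|\le C\delta|z|^2$ and $|X_\ell-X|\le C\delta|z|$.

(b) For real $s\ge s_*$ we have $|Z_\ell-Z|\le C\delta s^{1/2}$ and $|Z_\ell'-Z'|\le C\delta s^{-1/2}$.

(c) $Q_\ell-Q=O(\delta)$ locally uniformly in $\Omega$, and $\Gamma_\ell-\Gamma=O(\delta)$ locally uniformly in $\CC_J$.
\end{lem}

\begin{proof}
(a) Since $x_0\in W$, we have $|v_\ell-v|\le C\delta|z|$ and $|r_\ell-r|\le C\delta$ on a fixed disk. Hence
\[
|\rho_\ell-\rho|\le C\delta|z|\big(|v_\ell|+|z|^3\big),\qquad \rho'=O(|z|^5).
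\]
Let $z_k^\ell$ and $z_k$ be the orbits of $z\in S'$ under $F_\ell$ and $F$, and put $n=|z|^{-2}$. Each half of $S$ is convex, and $|F'|\le1$ on it. So
\[
|z_k^\ell-z_k|\le C\delta\sum_{j<k}|z^\ell_j|\le C\delta(n+k)^{1/2}.
\]
By Lemma~\ref{par}(a),
\[
|\Theta_\ell(z)-\Theta(z)|\le\sum_k|(\rho_\ell-\rho)(z_k^\ell)|+C\delta\sum_k(n+k)^{-2}\le C\delta|z|^2 .
\]
The bound for $X_\ell-X$ now follows from (\ref{sz}).

(b) In $S'$ we have $X=-az^3(1+O(z))$. Hence $X'=-3az^2(1+O(z))<0$ for small real $z\ne0$. Therefore $|Z_\ell-Z|$ grows at speed at most $|(X_\ell-X)(Z_\ell)|\le C\delta s^{-1/2}$, which gives the first bound. The second follows from the first, from (a), and from $X'=O(z^2)$.

(c) Fix $s\in\Omega$. For a large integer $k$, join $s_*$ to $s+k$ by a horizontal segment followed by a vertical one. By (\ref{koebe}), $Z$ maps this path into the interior of $S'$. The equation $Z_\ell'=X_\ell(Z_\ell)$ continues analytically along it. By (a) and Gronwall's inequality, $Q_\ell-Q=O(\delta)$ near $s+k$.

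Call $z\in\CC_J$ \emph{good} if $\Gamma_\ell-\Gamma=O(\delta)$ near $z$. If $Q(s+j)$ is good for all $j\ge1$, then $Q_\ell(s)=\Gamma_\ell^k(Q_\ell(s+k))$ shows that $Q_\ell-Q=O(\delta)$ near $s$. Now $\Gamma(z)$ is computed by evaluating $Q$ successively at the points $\sigma_m(z)$, and $Q(\sigma_m(z)+j)=\psi_{j,m}(z)$. So $z$ is good whenever all the points $\psi_{j,m}(z)$ are good. The points of $W$ are good by (\ref{delta}). For each $z$, all sufficiently long compositions of the $\psi_{j,m}$ send $z$ into $W$. Hence every point is good, and (c) follows.
\end{proof}

\subsection{Rate of convergence of the fixed points}

We show that $\delta_\ell=O(1/\ell)$. By Lemma~\ref{comp}(c), this proves Theorem~\ref{cover}(b).

Suppose instead that $\ell\delta_\ell\to\infty$ along a sequence. For a quantity $f_\ell\to f$ write $\dot f=\lim(f_\ell-f)/\delta_\ell$. By Lemma~\ref{comp} and Montel's theorem, we may pass to a subsequence along which $\kappa:=\dot L$, $\dot x_0$, $\dot Q^\pm$, $\dot\Gamma$, $\dot v$, $\dot\Theta$ and $\dot X$ exist, locally uniformly on their domains. These limits obey the chain rule. We shall prove that $\kappa$, $\dot x_0$, $\dot Q^\pm$ and $\dot\Gamma$ all vanish. Dividing (\ref{delta}) by $\delta_\ell$ then gives the contradiction $1=0$.

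Let $\Sigma=\{|\arg(s+s_0)|<3\pi/4\}$ and $w_\pm=\dot Z^\pm/(Z^\pm)'$.

\begin{lem}\label{growth}
The derivative $w_\pm'$ is bounded near infinity in $\Sigma$.
\end{lem}

\begin{proof}
By (\ref{dom}) and $\ell\delta_\ell\to\infty$, we have $\dot v=O(z^3)$. So $\dot v/v$ is holomorphic at $0$. The equation $Z_\ell'=X_\ell(Z_\ell)$ and (\ref{sz}) give
\[
w'=\frac{\dot X}{X}\circ Z,\qquad
\frac{\dot X}X=\frac{\dot v}v-\frac{\dot v'}{2F'}+\dot\Theta .
\]
Since $\dot\Theta=O(z^2)$, the function $w'(s)$ has a finite limit $w'(+\infty)$ along the real axis.

The equation $Z_\ell(s+2)=F_\ell(Z_\ell(s))$ gives
\[
w(s+2)-w(s)=\frac{\dot v}{v}(Z(s))\cdot\frac{Z(s+2)-Z(s)}{Z'(s+2)}=:e(s).
\]
By (\ref{koebe}), $e={\rm const}+O(|s|^{-1/2})$ near infinity in a sector wider than $\Sigma$. So $e'=O(|s|^{-3/2})$ in $\Sigma$. For large real $s$ we get
\[
w'(s)=w'(+\infty)-\sum_{k\ge0}e'(s+2k).
\]
This identity continues analytically to all large $s\in\Sigma$. There $|s+2k|\ge c(|s|+k)$, so the sum is bounded.
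\end{proof}

Fix a smooth function $\chi$ supported in $\Sigma$, equal to $1$ on $\Pi$, with $0\le\chi\le1$ and $|\nabla\chi|=O(1/|s|)$. We use the following remark twice.

\medskip\noindent
$(*)$ \emph{If $\eta$ is smooth in $\Sigma$ and its gradient is bounded near infinity, then $Q^\pm_*(\chi\eta)$, extended by zero, is Lipschitz on $\CC$.}
\medskip

Indeed, $\chi\eta=O(|s|)$. By (\ref{koebe}) the field tends to zero at $x_0$. Elsewhere it is smooth, and its gradient is at most $C(|\nabla(\chi\eta)|+|\chi\eta\,Q''/Q'|)$, which is bounded.

For a conformal map $f$ with variation $\dot f$, put
\[
f_\#\alpha=(f'\alpha+\dot f)\circ f^{-1}=f_*\alpha+f_\#0 .
\]
Then $(f\circ g)_\#=f_\#g_\#$. If $f_\ell(y_\ell)=z_\ell$ and $\alpha(y)=\dot y$, then $f_\#\alpha(z)=\dot z$. For the scaling we have $\tau_\#\alpha(z)=\tau\alpha(z/\tau)+\kappa z$.

Every local inverse branch $g$ of $H:U\to V\setminus\{0\}$ is the limit of the maps $Q_\ell^\pm(-L_\ell^{-1}\log y)$, for some branch of the logarithm. Hence $g_\#0$ is a restriction of the single holomorphic field
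\begin{equation}\label{xi}
\xi=\dot x_0+Q^\pm_*\big(w_\pm-\kappa s/L\big)\quad\text{on }Q^\pm(\Pi).
\end{equation}
The variations $\dot c_j$ exist because $c_j\in U$, and $\dot c_1=\dot c_2=0$. We now construct a qc field $\alpha$ such that
\begin{equation}\label{cob}
g_\#\alpha=\alpha\quad\text{for all local inverse branches $g$ of $H|_U$,}
\end{equation}
and $\tau_\#\alpha=\alpha$.

\medskip\noindent
{\bf Step 1.} \emph{There is a qc field $\alpha_0$, supported in $V$, with $\alpha_0(c_j)=\dot c_j$ for all $j\ge1$.}

Choose a smooth $1$-periodic function $\eta$, supported in a horizontal strip, with $\eta\circ\sigma_m=\dot\sigma_m$ on $W$ for all $m$. This is possible because the sets $k+\sigma_m(\overline W)$ are disjoint. By Lemma~\ref{growth} and $(*)$, the field
\[
\dot x_0+\sum_\pm Q_*^\pm\big(\chi\,(w_\pm+\eta)\big)
\]
is Lipschitz. On each $W_{k,m}$ it equals the holomorphic field $(\psi_{k,m})_\#0$. Multiply it by a smooth function that has compact support in $W$ and equals $1$ on $\bigcup W_{k,m}$. Call the result $\beta_0$, and define
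\[
\beta_{n+1}=\beta_0+\sum_{k,m}(\psi_{k,m})_*\beta_n .
\]
The summands have disjoint supports, which accumulate only at $x_0$, and they tend to zero uniformly as $k\to\infty$. Since $\dbar\beta_0=0$ on the $W_{k,m}$, induction shows that $\beta_n$ is qc with $\|\dbar\beta_n\|_\infty\le\|\dbar\beta_0\|_\infty$. The $\psi_{k,m}$ are uniform contractions on $W$, so $\beta_n$ converges uniformly to a qc field $\beta$. It satisfies $\beta=(\psi_{k,m})_\#\beta$ on $W_{k,m}$.

The contraction $\psi_{1,1}$ fixes $c_p$, which forces $\beta(c_p)=\dot c_p$. By (\ref{orbit}), each $c_{pn}$ with $n>1$ is the image under some $\psi_{k,m}$ of a point $c_{pn'}$ with $n'<n$. So $\beta(c_{pn})=\dot c_{pn}$ for all $n$. Since $\Gamma(c_{pn})=c_n$, we obtain $\alpha_0$ by cutting off $\Gamma_\#\beta$ outside a neighborhood of $[0,1]$.

\medskip\noindent
{\bf Step 2.} \emph{There is a compactly supported qc field that satisfies (\ref{cob}) and vanishes at $0$ and $1$.}

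By (\ref{xi}) and $(*)$, the field $\xi$ extends from $U$ to a Lipschitz field $\tilde\xi$ supported in $V$. Let $M=\max(\|\dbar\tilde\xi\|_\infty,\|\dbar\alpha_0\|_\infty)$. Let $\mathcal A$ be the set of qc fields supported in $\overline V$ with $\|\dbar\alpha\|_\infty\le M$ and $\alpha(c_j)=\dot c_j$ for all $j\ge1$. It is convex and compact, and it contains $\alpha_0$. For $\alpha\in\mathcal A$ put
\[
\hat\alpha=\tilde\xi+\sum_\pm Q^\pm_*\eta_\alpha,\qquad
\eta_\alpha(s)=-\frac{\alpha(\tau^{-s})}{L\,\tau^{-s}} .
\]
The field $\eta_\alpha$ is qc and supported in $\overline\Pi$. It is $O(1+|s|)$ because $\alpha(0)=0$. By (\ref{koebe}), $\hat\alpha$ is continuous at $x_0$, and so it is qc.

On $U$ we have locally $\hat\alpha=g_\#\alpha$, and outside $U$ we have $\hat\alpha=\tilde\xi$. As $\partial U$ has zero area, $\|\dbar\hat\alpha\|_\infty\le M$. As $c_j=g(c_{j+1})$ for a real branch $g$, also $\hat\alpha(c_j)=\dot c_j$. So $\alpha\mapsto\hat\alpha$ is a continuous self-map of $\mathcal A$. The Schauder--Tychonoff theorem gives a fixed point, which is the required field.

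\medskip\noindent
{\bf Step 3.} Let $\mathcal B$ be the set of qc fields that satisfy (\ref{cob}), vanish at $0$ and $1$, are $o(|z|^2)$ at infinity, and have $\|\dbar\alpha\|_\infty\le M$. It is convex and compact, and it is nonempty by Step 2.

By Lemma~\ref{ext}(c), each branch $g$ factors as $\tau\circ g_1\circ\dots\circ g_p\circ\tau^{-1}$, where the $g_i$ are inverse branches of $H|_U$. The same factorization holds for the approximating maps, since $Q_\ell(s)=\Gamma_\ell(Q_\ell(s+1))$. Hence $g_\#\tau_\#\alpha=\tau_\#\alpha$ for $\alpha\in\mathcal B$. Clearly $\tau_\#\alpha(0)=0$. Then $\tau_\#\alpha(1)=0$ too, by (\ref{cob}) for the branch that sends $1$ to $0$ for every $\ell$. So $\tau_\#$ preserves $\mathcal B$, and it has a fixed point $\alpha\in\mathcal B$.

For this field, $\mu=\dbar\alpha$ satisfies the hypotheses of Theorem~\ref{line}. Thus $\alpha$ is entire, and by the normalization $\alpha=0$. Now $\tau_\#0=0$ gives $\kappa=0$, and (\ref{cob}) gives $\xi=0$. Letting $s\to+\infty$ in (\ref{xi}), we get $\dot x_0=0$. Then $w_\pm=0$, and so $\dot Q^\pm=0$. Finally $\dot\Gamma=0$, because $\Gamma$ is a composition of $\tau$ and $g_\pm$. This is the contradiction we wanted, and Theorem~\ref{cover}(b) is proved. \qed

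\subsection{Asymptotics of the dimension}

We prove Theorem~\ref{cover}(c). Let $\Lambda=\overline W\cap\RR$. For large $\ell\le\infty$ the maps $\psi^\ell_{k,m}$ send $\Lambda$ into itself and uniformly contract the hyperbolic metric $\varrho(x)|dx|$ of $\CC_J$. Let $\cL_{\ell,t}$ and $\cL_t$ be the transfer operators on $\Lambda$ in this metric.

For finite $\ell$ the norms $\|D\psi^\ell_{k,m}\|$ decay exponentially in $k$. For $\ell=\infty$ they are comparable to $k^{-3/2}$. In both cases the last part of Theorem~\ref{mu} applies. We get probability measures $\nu_\ell,\nu$ on $\Lambda$ and a Lipschitz function $f>0$ such that
\[
\cL_{\ell,h_\ell}^*\nu_\ell=\nu_\ell,\qquad \cL_h^*\nu=\nu,\qquad \cL_hf=f .
\]
As in \cite{lp}, the convergence of finite subsystems gives $\liminf h_\ell\ge h>2/3$. By Lemma~\ref{par}(b),
\begin{equation}\label{tail}
\|D\psi_{k,m}^\ell\|\le Ck^{-3/2}\quad\text{uniformly in }\ell .
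\end{equation}
So every limit point $(t,\nu')$ of $(h_\ell,\nu_\ell)$ satisfies $\cL_t^*\nu'=\nu'$. By uniqueness, $h_\ell\to h$ and $\nu_\ell\to\nu$ weakly.

Put $\gamma=3h/2-1$. By (\ref{lp}), $0<\gamma<1/2$.

\begin{lem}\label{op}
The functions $\eps^{-\gamma}(\cL_{\ell,h}f-\cL_hf)$ converge uniformly on $\Lambda$ to a continuous, strictly negative function that does not depend on the family $(H_\ell)$.
\end{lem}

\begin{proof}
With $\tilde f=\varrho^hf$ we have
\[
\cL_{\ell,h}f(x)=\sum_{m=1}^{p-1}\Big|\frac{(\sigma_m^\ell)'(x)}{\varrho(x)}\Big|^h
\sum_{k\ge1}\big(|Q_\ell'|^h\,\tilde f\circ Q_\ell\big)\big(k+\sigma_m^\ell(x)\big).
\]
By Theorem~\ref{cover}(b), $\sigma_m^\ell-\sigma_m=O(\eps)$ in $C^1(\Lambda)$. So replacing the first factor by its limit costs $O(\eps)=o(\eps^\gamma)$.

Fix $m$, and let $d_k(x)$ be the difference between the $k$-th terms of the inner sums for $\ell$ and for $\infty$. We claim that
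\begin{equation}\label{dk}
|d_k|\le Ck^{-3h/2}\min(1,\eps k).
\end{equation}
For $\eps k\ge1$ this is (\ref{tail}). For bounded $k$ it follows from Theorem~\ref{cover}(b). In the remaining range it follows from Lemma~\ref{comp}(b) with $\delta=O(\eps)$, which gives $Q_\ell'(s)=Q'(s)(1+O(\eps s))$ and $Q_\ell(s)=Q(s)+O(\eps s^{1/2})$.

If $\eps k\to u\in(0,\infty)$, then Lemma~\ref{par}(b),(c) shows that $\eps^{-3h/2}d_k\to a^{-h/2}\tilde f(x_0)\,\Delta(u)$ uniformly in $x$, where
\[
\Delta(u)=e^{-hu}(1-e^{-2u})^{-3h/2}-(2u)^{-3h/2}.
\]
The function $u^{-3h/2}\min(1,u)$ is decreasing and integrable on $(0,\infty)$. By (\ref{dk}) and dominated convergence,
\[
\eps^{-\gamma}\sum_kd_k\to a^{-h/2}\tilde f(x_0)\int_0^\infty\Delta(u)\,du ,
\]
uniformly in $x$. It remains to find the sign of the integral. We have
\[
\frac d{du}\Big[e^{-hu}(1-e^{-2u})^{-\gamma}-(2u)^{-\gamma}\Big]
=-2\gamma\Delta(u)-2(1-h)e^{-hu}(1-e^{-2u})^{-\gamma},
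\]
and the bracket vanishes at $0$ and at $\infty$. Since $h<1$,
\[
\int_0^\infty\Delta(u)\,du=-\frac{1-h}\gamma\int_0^\infty e^{-hu}(1-e^{-2u})^{-\gamma}\,du<0.\qedhere
\]
\end{proof}

Since $\int\cL_{\ell,h_\ell}f\,d\nu_\ell=\int f\,d\nu_\ell=\int\cL_hf\,d\nu_\ell$, we have
\[
\int(\cL_{\ell,h}f-\cL_{\ell,h_\ell}f)\,d\nu_\ell=\int(\cL_{\ell,h}f-\cL_hf)\,d\nu_\ell .
\]
By Lemma~\ref{op}, the right-hand side is $-(K_1+o(1))\eps^\gamma$ with $K_1>0$. By the mean value theorem in $t$ and (\ref{tail}), the left-hand side is $(h_\ell-h)(K_2+o(1))$, where
\[
K_2=-\int\sum_{k,m}|D\psi_{k,m}|^h\log|D\psi_{k,m}|\;f\circ\psi_{k,m}\,d\nu\in(0,\infty).
\]
As $\eps\sim L/\ell$, part (c) follows with $K=L^\gamma K_1/K_2$. \qed

\subsection{Optimality of the bound $2/3$}

We prove Theorem~\ref{cover}(d). Here $H$ is the limit map of type $\aleph_p$, and all constants are absolute. The intervals $I_2,\dots,I_{p-1}$ lie to the right of $x_0$. Therefore
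\[
\Gamma=\tau\,g_-\circ g_+^{p-2},\qquad Q^\pm(s)=\Gamma(Q^\mp(s+1)).
\]

First we enlarge the domains. The map $g_+$ sends $(0,R)$ into itself, so $\Gamma$ extends across $(0,R)$. For $s>-1$ both points $Q^\mp(s+1)$ lie in $(0,R)$. So $Q^\pm$ extend across $(-1,\infty)$, and $x_0<Q^+<\tau x_0<\tau$ there. Hence $\Gamma$ extends across $(0,\tau)$, and then $Q^-$ extends across $(-2,\infty)$.

The functions $q_\pm=\pm(Q^\pm-x_0)$ interchange the half-planes and vanish at $+\infty$. So they are Stieltjes transforms $\int(s+t)^{-1}dm_\pm(t)$ of positive measures, supported in $[1,\infty)$ for $q_+$ and in $[2,\infty)$ for $q_-$. In particular they are convex, and
\begin{equation}\label{st}
|q_+'(s)|\le\frac{q_+(s)}{s+1},\qquad |q_-'(s)|\le\frac{q_-(s)}{s+2}.
\end{equation}

Write $\cD g(y)=|yg'(y)/g(y)|$ for the derivative in the metric $dy/y$. For $y\in I_m$ with $m\ge3$, we have $y\le1$ and $g_+(y)\le1$. Since $x_0>1/\tau$, (\ref{st}) gives
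\begin{equation}\label{gplus}
\cD g_+(y)\le\frac{1-x_0/g_+(y)}L\le\frac{1-e^{-L}}L\le\min(1,1/L).
\end{equation}

\begin{lem}\label{L}
$L>5/4$ and $L\ge c\,p\log p$.
\end{lem}

\begin{proof}
At the point $y\in I_2$ with $g_-(y)=x_0/\tau$, (\ref{st}) gives $\cD g_-(y)\le(\tau-1)/(2L)$. Together with (\ref{gplus}),
\[
1=\cD\Gamma(x_0)\le\frac{e^L-1}{2L}\min(1,1/L)^{p-2}.
\]
So $e^L-1\ge2L$, which implies $L>5/4$. Also $L^{p-1}\le e^L$, that is, $L\ge(p-1)\log L$. This gives first $L\ge(p-1)\log(5/4)$, and then the lemma.
\end{proof}

\begin{lem}\label{decay}
$|(Q^\pm)'(s)|/Q^\pm(s)\le Cs^{-3/2}$ for $s\ge1$.
\end{lem}

\begin{proof}
A real map that preserves or interchanges the half-planes has nonnegative Schwarzian derivative. On $G^2([0,1])$ the map $\Gamma^2$ is the logarithm followed by such maps. So its Schwarzian derivative is at least $1/(2y^2)$.

In the variable $t=y/x_0$, the function $u=((\Gamma^2)')^{-1/2}$ therefore satisfies $u''\le-u/(4t^2)$. By Theorem~\ref{limit}, $u(1)=1$ and $u'(1)=0$. Sturm's comparison theorem gives
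\[
0<u(t)\le\sqrt t\,\big(1-\tfrac12\log t\big).
\]
Hence $t<e^2$ and $(\Gamma^2)'\ge1+c(t-1)^2$ on $G^2([0,1])$.

For $x\in[0,1]$, the numbers $t_k=|G^{2k}(x)/x_0-1|$ thus satisfy $t_1<e^2$ and $t_k\ge t_{k+1}(1+ct_{k+1}^2)$. So $t_k\le Ck^{-1/2}$. Now $0=Q^-(0)$, and $1=Q^+(s')$ for some $s'\in(0,1)$. Taking $x=0$ and $x=1$, we get $q_\pm(s)\le Cx_0s^{-1/2}$ for $s\ge3$.

For $s$ beyond an absolute constant this yields $Q^\pm\ge x_0/2$, and the lemma follows from (\ref{st}). For the remaining $s$ use $|Q'|/Q\le1/s$. This holds for $Q^+$ by (\ref{st}), and for $Q^-$ because $Q^-$ is concave and $Q^-(0)=0$.
\end{proof}

By (\ref{gplus}) and Lemma~\ref{decay}, $\cD\psi_{k,m}\le Ck^{-3/2}L^{-(p-m)}$ on $I$. Since $L>5/4$, for $2/3<t\le1$ we obtain
\[
\sum_{k,m}\|\cD\psi_{k,m}\|^t\le\frac{CL^{-2/3}}{t-2/3}.
\]
By Theorem~\ref{mu}, $h\le2/3+CL^{-2/3}$. Lemma~\ref{L} completes the proof of Theorem~\ref{cover}. \qed

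\section{Appendix: proof of Theorem~\ref{line}}

{\bf 1.} Let $\cT$ be the set of germs of compositions of $H|_U$ and $z\mapsto\tau^{\pm1}z$. Call a univalent map a \emph{pull-back} if its local inverses lie in $\cT$. Pull-backs preserve $\mu$.

Put $\cP=\bigcup_{n\ge0}\tau^nC(H)$. Since $C(H)\cap[0,1/\tau]=C(H)/\tau$, this set is closed and $\tau$-invariant. For small $W$ we have $\cP\cap\overline W\subset\{x_0\}\cup\bigcup I_{k,m}$.

By Lemma~\ref{ext}(c), each germ of $\cT$ can be written as $\tau^i\circ H^n\circ\tau^{-j}$ with $i$ and $j$ arbitrarily large. The iterates of $H:U\to V\setminus\{0\}$ are coverings over $V\setminus C(H)$. So a germ of a pull-back extends univalently to every simply connected domain in $\CC\setminus\cP$ that contains its base point, and the image misses $\cP$.

In particular, pull-backs extend to maps of half-planes into half-planes, so they do not expand the metric $|dz|/|\Im z|$. Since $H$ is not M\"obius, it strictly expands this metric at every point whose image is not real.

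The set $Y$ of points that no germ of $\cT$ sends to $\RR$ has full measure, and it is forward invariant under $\cT$.

\medskip\noindent
{\bf 2. Claim.} \emph{There is $\eta>0$ with the following property. For each $z\in Y$ there are a point $z'$ and a pull-back $B(z',\eta|z'|)\to\CC\setminus\cP$ that sends $z'$ to $z$.}

By Step 1, we may replace $z$ by any of its images under $\cT$. For large $n$ the point $H^{p-1}(z/\tau^n)$ is close to $c_p$, so we may assume $z\in W$. While $z$ lies in some $W_{k,m}$, apply $\psi_{k,m}^{-1}=H^{p-m-1}\circ\tau^k\circ H$. The process stops, because $z\notin\RR$. So we may assume $z\in W\setminus\bigcup W_{k,m}$.

Fix a small disk $B$ about $x_0$ such that $G(B)\subset W$ and $G(B)$ misses the sets $W_{1,m}$. While $z\in B$, apply $G$. The point stays outside $\bigcup W_{k,m}$, since $\Gamma(W_{k,m})=W_{k-1,m}$ for $k\ge2$. There are two cases.

If the orbit has a point outside $B$, the first such point lies in $\overline W\setminus(B\cup\bigcup W_{k,m})$. This compact set is disjoint from $\cP$, and the identity is the required pull-back.

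Otherwise, by the Leau--Fatou flower theorem, the orbit tends to $x_0$ tangentially to $\RR$. By (\ref{koebe}) and Koebe's theorem, $U$ contains sectors about both real directions at $x_0$. So we may assume that $z=Q^\pm(s)\notin\bigcup W_{k,m}$, with $\Re s$ large. Choose $\eta'\in(0,1)$ such that each $\sigma_m(W)$ contains the $\eta'$-neighborhood of $\sigma_m(I)$. Then $Q^\pm(B(s,\eta'))$ lies in $W$ and misses $x_0$ and all the $I_{k,m}$. So it misses $\cP$. Take $z'=H(z)=\tau^{-s}$ and the corresponding branch of $H^{-1}$; here $\eta$ depends only on $\eta'$ and $\tau$. The claim is proved.

\medskip\noindent
{\bf 3.} Suppose $\mu\ne0$. Fix an annulus $A=\{r_2\le|z|\le\tau r_2\}\subset U$ and a Lebesgue point $z_0\in Y\cap A$ of $\mu$ with $\mu(z_0)\ne0$. Given $z_j$, apply the claim to $H(z_j)$ and rescale $z'$ by a power of $\tau$ to a point $z_{j+1}\in A$. By Step 1, for $i<j$ there are pull-backs $g_{ij}$ and $\tilde g_{ij}$ on $B(z_j,\eta|z_j|)$ that send $z_j$ to $z_i$ and to $H(z_i)$. Near $z_j$ they satisfy
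\[
\tilde g_{ij}=H\circ g_{ij},\qquad g_{0j}=g_{0i}\circ g_{ij}.
\]
Pass to a subsequence with $z_j\to z_*\in A$. The maps $g_{0j}$ are univalent, omit $0$, and send $z_j$ to $z_0$. So they form a normal family on a disk about $z_*$.

Suppose that some subsequence had a nonconstant limit. Along it, $g_{ij}\to{\rm id}$ and $\tilde g_{ij}\to H$ near $z_*$. This is impossible, since $H$ strictly expands $|dz|/|\Im z|$ at some points close to $z_*$, while the $\tilde g_{ij}$ do not. Hence $g_{0j}'(z_j)\to0$.

Extend the $g_{0j}$ to a half-plane whose closure contains $z_*$. By Koebe's theorem, a subsequence of $(g_{0j}-z_0)/|g_{0j}'(z_j)|$ converges there to a univalent map $\phi$. As $z_0$ is a Lebesgue point, $\mu=\mu(z_0)\,\overline{\phi'}/\phi'$ a.e.\ on this half-plane.

\medskip\noindent
{\bf 4.} Call a point \emph{regular} if near it $\mu$ is a nonzero multiple of $\overline{\phi'}/\phi'$ for some conformal map $\phi$. Then $\phi'$ is determined up to a constant factor. So $\mathcal N=\phi''/\phi'$ is a well-defined holomorphic function on the set of regular points.

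This set is invariant under $\tau^{\pm1}$, under $H$, and under the inverse branches of $H$. The part of $U$ in either half-plane is mapped by $H$ onto $V\setminus\{0\}$. By Step 3, every nonzero point is therefore regular. So is $0$, because $H(0)=1$.

Thus $\mathcal N$ is entire and $\tau\mathcal N(\tau z)=\mathcal N(z)$, which forces $\mathcal N=0$. Invariance under $H$ gives $\mathcal N=(\mathcal N\circ H)H'+H''/H'$. Hence $H''=0$ on $U$, a contradiction. \qed

\end{document}
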